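\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rk}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\WH}{W\!H}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sym}{Sym}

\title[Exact stable ranges]{Exact stable ranges for the rank-selected homology of symmetric geometric lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

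\begin{document}

\begin{abstract}
Hersh and Sundaram proved that the rank-selected homology $\beta_S(\Pi_n)$ of the partition lattice stabilizes sharply at $4\max S-|S|+1$. We strengthen this theorem in two directions. First, we give a stable range for every symmetric family of matroids with finitely many orbits, and prove it sharp whenever each ground set is a flat. This covers all Dowling lattices and the reflection arrangements of types B and D. Second, for the partition and Dowling lattices, for every $S$ and every $k\ge1$, we find the exact point at which the multiplicities of the irreducibles with $k$ boxes outside the first row stabilize. The theorem of Hersh and Sundaram is the case $k=2\max S$. We also sharpen Stanley's stable range for the trivial representation, and characterize the rank sets for which the new range is exact.
\end{abstract}

\maketitle

\section{Introduction}

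Write $[n]=\{1,\dots,n\}$, and let the symmetric group $\fS_n$ act on the lattice $\Pi_n$ of set partitions of $[n]$. A set $S$ of ranks determines two $\fS_n$-modules, the rank-selected homology $\beta_S(\Pi_n)$ and the rank-selected Whitney homology $\WH_S(\Pi_n)$. We begin from the following result, which settled a conjecture of Hersh and Reiner \cite{HR}.

\begin{thm}[Hersh--Sundaram \cite{HS}]\label{thm:HS}
The sequences $\{\beta_S(\Pi_n)\}$ and $\{\WH_S(\Pi_n)\}$ stabilize sharply at $n=4\max S-|S|+1$.
\end{thm}

For the Boolean lattice the same authors obtain $2\max S-|S|+1$. This paper addresses two questions raised by these formulas.
\begin{enumerate}
\item What is the sharp bound for an arbitrary family of geometric lattices with this kind of symmetry?
\item Theorem~\ref{thm:HS} locates the last multiplicity to stabilize. When do the others stabilize?
\end{enumerate}

The answers involve the runs of consecutive integers in $S$. Throughout, $S$ is a nonempty finite set of positive integers, and
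\[
s=\max S,\qquad S^-=S\setminus\{s\},\qquad r=|S|-1 .
\]
A \emph{run} is a maximal set of consecutive integers in $S^-$, and $\rho$ is the largest size of a run ($\rho=0$ if $S^-=\emptyset$). Cut $[s]$ into intervals, keeping $j$ and $j+1$ together exactly when $j\in S^-$. These $s-r$ intervals are the \emph{columns} of $S$.

Our first theorem concerns symmetric families of matroids (Definition~\ref{def:family}), which carry actions of the wreath products $G\wr\fS_n$ for a finite group $G$. Each element of the matroid involves at most $d$ letters, and there are $q$ orbits of elements involving exactly $d$ letters. The family is \emph{closed} if the elements involving only letters from $[n]$ form a flat, for each $n$.

\begin{thm}\label{thm:general}
Let $\{P_n\}$ be the lattices of flats of a symmetric family of matroids with parameters $d$ and $q$, and suppose that $\rank P_n>s$ for large $n$. Put
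\[
N(S)=(2d-1)\max S+\sum_{C\text{ a column of }S}\min\{q,|C|\}.
\]
Then $\{\beta_S(P_n)\}$ and $\{\WH_S(P_n)\}$ are uniformly representation stable for $n\ge N(S)$. If the family is closed, both stabilize sharply at $N(S)$.
\end{thm}

When $q=1$ the bound reads $2d\max S-|S|+1$, and the two theorems of \cite{HS} are instances with $d=1$ and $d=2$. For $S=[i]$, the module $\WH_S$ is the degree $i$ part of the Orlik--Solomon algebra \cite{OS,HS}, which in the closed case therefore stabilizes sharply at $(2d-1)i+\min\{q,i\}$. Stability of the cohomology of symmetric arrangements is known from \cite{CEF,Gadish,Wilson}. In types B and D, under the hyperoctahedral group, Wilson's range $4i$ \cite{Wilson} becomes the sharp range $3i+1$, proved for type A in \cite{HR}.

For the second question, write $\nu[n]=(n-|\nu|,\nu_1,\nu_2,\dots)$, and for $t\ge0$ set
\[
\delta_t=\delta_t(S)=\max\Big\{\rho,\ \Big\lceil \frac{r+t}{2}\Big\rceil\Big\}.
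\]
An irreducible $\cS^{\nu[n]}$ can occur in $\beta_S(\Pi_n)$ or $\WH_S(\Pi_n)$ only if $|\nu|\le 2s$.

\begin{thm}\label{thm:weight}
Let $1\le k\le 2\max S$. In both $\beta_S(\Pi_n)$ and $\WH_S(\Pi_n)$, the multiplicities of the $\cS^{\nu[n]}$ with $|\nu|=k$, taken together, stabilize sharply at
\[
n=\min\big\{\,k+2\max S-\delta_0(S),\ \ 4\max S-|S|+1\,\big\}.
\]
The same statement holds for the Dowling lattices $Q_n(G)$ under $G\wr\fS_n$, for all $0\le k\le 2\max S$.
\end{thm}

The maximum of this quantity is the bound of Theorem~\ref{thm:HS}. We can often single out one irreducible.

\begin{thm}\label{thm:single}
Let $\nu$ be a partition and put $t=|\nu|-\nu_1$. In both $\beta_S(\Pi_n)$ and $\WH_S(\Pi_n)$, the multiplicity of $\cS^{\nu[n]}$ is constant for
\[
n\ge |\nu|+2\max S-\delta_t(S).
\]
\begin{enumerate}
\item Suppose $1\le\nu_1\le 2s-\delta_t$. The bound is sharp in each of these cases:
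\begin{enumerate}
\item[(a)] $\nu$ is a hook and $t\le r$;
\item[(b)] there are more than $t$ runs, and $2\rho\le r-t$;
\item[(c)] $2\rho\ge r+\binom{t+1}{2}$.
\end{enumerate}
\item Suppose $\nu=\emptyset$ and $S\ne\{1\}$. The bound is sharp if and only if $S$ does not contain all of $1,2,\dots,\lfloor |S|/2\rfloor+1$.
\end{enumerate}
\end{thm}

For fixed $\nu\neq\emptyset$, part (1) applies to a proportion of the sets $S\subseteq[i]$ that tends to $1$ as $i\to\infty$. The closest earlier results are the bound $|\nu|+i+1$ of Hersh and Reiner \cite{HR} for $S=[i]$, and Stanley's theorem that the multiplicity of the trivial representation is constant for $n>2\max S$ (\cite{Stanley}; see also \cite[Section 2]{HH}). The condition in part (2) is the one under which Hanlon and Hersh proved that the trivial representation occurs in $\beta_S(\Pi_n)$ \cite[Theorems 2.1 and 2.2]{HH}. We do not find the exact point for every pair $(S,\nu)$. Example~\ref{ex:quadratic} shows that in the remaining cases it can depend quadratically on $\rho$.

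\begin{ex}
For $S=\{1,2,4,5,6\}$ the columns are $\{1,2,3\}$ and $\{4,5,6\}$, and $\delta_0=2$. The whole sequence stabilizes at $n=20$. The multiplicity of the trivial representation changes for the last time at $n=10$, and those with $|\nu|=k\le 12$ at $n=\min\{k+10,20\}$.
\end{ex}

We take three ideas from \cite{HS}: the reduction to Whitney homology, the ribbon cycles, and the vanishing caused by two interchangeable atoms in one column. To these we add a weighted count of letters valid in any matroid, a bound coming from the longest column, and a construction of ribbon cycles that survive symmetrization.

Section~\ref{sec:background} gives background, and Section~\ref{sec:generalities} collects general facts about stable ranges. Theorem~\ref{thm:general} is proved in Section~\ref{sec:matroids}. The partition lattice case of Theorem~\ref{thm:weight} is proved in Section~\ref{sec:partition}, Theorem~\ref{thm:single} in Section~\ref{sec:single}, and the Dowling case of Theorem~\ref{thm:weight} in Section~\ref{sec:dowling}. All homology is reduced, and all modules are over $\CC$.

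\section{Terminology and background}\label{sec:background}

\subsection{Background on rank-selected homology}

Let $P$ be a finite geometric lattice with a group action. Let $\alpha_S(P)$ have as basis the chains with rank set $S$, and let $\partial_j$ delete the element of rank $j$. Then
\[
\beta_S(P)=\bigcap_{j\in S}\ker\partial_j,\qquad \WH_S(P)=\bigcap_{j\in S^-}\ker\partial_j .
\]
Thus $\WH_S(P)$ is the direct sum of the $\beta_{S^-}([\hat0,u])$ over the flats $u$ of rank $s$. Put $\WH_\emptyset=\beta_\emptyset=\one$. If $\rank P\ge s$, Sundaram's identity $\WH_S=\beta_S+\beta_{S^-}$ \cite[Proposition 1.9]{Sundaram} gives
\begin{equation}\label{eq:alt}
\beta_S(P)=\sum_{T}(-1)^{|S\setminus T|}\,\WH_T(P),
\end{equation}
summed over the initial segments $T$ of $S$, including $\emptyset$. If $\rank P<s$ we instead define the virtual module $\beta_S(P)$ by \eqref{eq:alt}. This convention does not affect sharpness: each sharp bound $n_0$ in our theorems has $\rank P_{n_0-1}\ge s$.

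We will use the fact, due to Hanlon \cite{Hanlon} and Stanley \cite[Section 7]{Stanley}, that
\begin{equation}\label{eq:hanlon}
\text{the top homology of $\Pi_m$ has no nonzero $\fS_m$-invariants for $m\ge3$.}
\end{equation}

\subsection{Background on ribbon cycles}

The \emph{rows} of $S$ are the intervals obtained by cutting $[s]$ after each element of $S$. A row and a column share at most one position. The positions outside $S^-$ are the last positions of the columns. Let $\Col\subseteq\fS_s$ be the subgroup preserving every column.

A \emph{filling} is an independent sequence $F=(a_1,\dots,a_s)$ of atoms. Write $F\pi=(a_{\pi(1)},\dots,a_{\pi(s)})$, and set
\[
\gamma(F)=(a_1\vee\dots\vee a_j)_{j\in S},\qquad v_F=\sum_{\pi\in\Col}\sgn(\pi)\,\gamma(F\pi).
\]
The following is part of the ribbon basis theorem of \cite[Section 5]{HS}. We include a short proof.

\begin{prop}\label{prop:span}
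The elements $v_F$ span $\WH_S(P)$.
\end{prop}

\begin{proof}
For $j\in S^-$, the terms indexed by $\pi$ and $\pi\cdot(j,j+1)$ cancel under $\partial_j$. So $v_F\in\WH_S(P)$.

Fix a flat $u$ of rank $s$ and a total order on the atoms. Label a cover $x\prec y$ by the least atom below $y$ and not below $x$. By \cite{Bj80,Bj92}, this is an EL-labeling, and $\dim\beta_{S^-}([\hat0,u])$ is the number of maximal chains of $[\hat0,u]$ with descent set $S^-$. Let $F$ be the label sequence of such a chain. This chain is the lexicographically first refinement of $\gamma(F)$. Since $F$ decreases along columns, $F\pi$ is lexicographically smaller than $F$ for $1\neq\pi\in\Col$. The chain of partial joins of $F\pi$ has labels termwise at most $F\pi$. Hence the first refinement of $\gamma(F\pi)$ precedes that of $\gamma(F)$. By triangularity these $v_F$ are independent, so they form a basis of the summand indexed by $u$.
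\end{proof}

\subsection{Background on representation stability}

Fix a finite group $G$ and put $W_n=G\wr\fS_n$. For a set $A$ of letters, $W_A=G\wr\fS_A$ is the subgroup acting only on those letters. The irreducible $W_n$-modules $\cS^\lambda$ are indexed by tuples $\lambda$ of partitions of total size $|\lambda|=n$, with one partition for each irreducible of $G$ \cite[Chapter I, Appendix B]{Macdonald}. We write $\lambda_1$ for the largest part of the partition attached to the trivial representation of $G$. The tuple $\nu[n]$ is obtained by giving that partition of $\nu$ a new first row of length $n-|\nu|$. The multiplicity of $\cS^{\nu[n]}$ is taken to be $0$ if $n<|\nu|+\nu_1$.

Let $\{V_n\}$ be a sequence of $W_n$-modules. A collection of these multiplicities \emph{stabilizes sharply at} $n_0$ if $n_0\ge0$ is least such that each of them is constant for $n\ge n_0$. If no collection is named, all multiplicities are meant. A sequence with consistent maps $V_n\to V_{n+1}$ is \emph{uniformly representation stable for} $n\ge n_0$ if, in that range, the multiplicities are constant, the maps are injective, and their images generate $V_{n+1}$ \cite{CF,GL}.

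For a $W_m$-module $X$, put $M_n(X)=\Ind_{W_m\times W_{n-m}}^{W_n}(X\otimes\one)$, which is $0$ for $n<m$. As in \cite{HS}, a finite direct sum $\bigoplus_m M_n(X_m)$, with its natural inclusions, is called \emph{quasi-freely generated}, and $\bigoplus_m X_m$ is its \emph{essential part}.

Write $\lambda\succ\nu$ if the partitions attached to the trivial representation differ by a horizontal strip $\lambda/\nu$ and all the other partitions agree. By Pieri's rule, $M_n(\cS^\lambda)$ is the sum of the $\cS^\mu$ with $\mu\succ\lambda$ and $|\mu|=n$.

\section{Generalities regarding stable ranges}\label{sec:generalities}

For $G=1$, parts (1) and (2) of the next lemma are in \cite[Section 2.2]{HR}, following Hemmer \cite{Hemmer}.

\begin{lem}\label{lem:pieri}
Let $\{V_n\}$ be quasi-freely generated, and let $\cS^\lambda$ range over the constituents of its essential part.
\begin{enumerate}
\item The multiplicity of $\cS^{\nu[n]}$ stabilizes sharply at $|\nu|+\max\{\lambda_1:\lambda\succ\nu\}$. It vanishes identically if no such $\lambda$ exists.
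\item The sequence stabilizes sharply at $\max(|\lambda|+\lambda_1)$.
\item For $K\subseteq[m]$, a $W_m$-module has nonzero $W_K$-coinvariants if and only if it has a constituent $\cS^\lambda$ with $\lambda_1\ge|K|$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\nu[n]\succ\lambda$ exactly when $\lambda\succ\nu$ and $n\ge|\nu|+\lambda_1$. This gives (1), and (2) follows on taking $\nu=\lambda$. By Frobenius reciprocity, $\cS^\lambda$ has $W_K$-invariants exactly when a horizontal strip of size $|K|$ can be removed from the partition attached to the trivial representation. This gives (3).
\end{proof}

Once $K$ is chosen, $\bar v$ denotes the image of $v$ in the $W_K$-coinvariants. Taking coinvariants is exact, so $\bar v_F$ may be computed by replacing each chain with its $W_K$-orbit.

The next lemma is Church's monotonicity \cite{Church} when $G=1$.

\begin{lem}\label{lem:monotone}
Let $V_n\subseteq V_n'$ be submodules compatible with the maps of a quasi-freely generated sequence $\{V_n'\}$. Then the multiplicity of $\cS^{\nu[n]}$ in $V_n$ is a nondecreasing function of $n$.
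\end{lem}

\begin{proof}
Let $U=\bigoplus_\chi\chi^*\otimes\CC^a$, where $\chi$ runs over the irreducibles of $G$ and $a>n$. By Schur--Weyl duality \cite[Chapter I, Appendix B]{Macdonald}, the exact functor $\Phi(V)=(V\otimes U^{\otimes n})_{W_n}$ sends $\cS^\lambda$ to the irreducible $\prod_\chi GL_a$-module of highest weight $\lambda$. Tensoring with a highest weight vector $x\in U^G$ gives a natural map $\Phi(V_n)\to\Phi(V_{n+1})$. It takes highest weight vectors of weight $\nu[n]$ to highest weight vectors of weight $\nu[n+1]$, or to zero. On $\Phi(M_n(X))=\Phi(X)\otimes\Sym^{n-m}(U^G)$ it is multiplication by $x$, which is injective. So it is injective for $V'$, and hence for $V$.
\end{proof}

Finally, we pass from $\WH_S$ to $\beta_S$ as in \cite[Section 3]{HS}.

\begin{lem}\label{lem:transfer}
Fix a collection of multiplicities. Suppose that, for each nonempty initial segment $T$ of $S$, they are constant in $\WH_T(P_n)$ for $n\ge f(T)$. Suppose also that $f$ is positive and $f(T)<f(S)$ for $T\ne S$. Then they are constant in $\beta_S(P_n)$ for $n\ge f(S)$, and this bound is sharp for $\beta_S$ if and only if it is sharp for $\WH_S$.
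\end{lem}

\begin{proof}
In every term of \eqref{eq:alt} other than $\WH_S$, these multiplicities are constant for $n\ge f(S)-1$.
\end{proof}

Deleting $\max S$ lowers $2\max S$ by at least $2$, and lowers each of $r$, $\rho$ and $\delta_t$ by at most $1$. It replaces the columns by their intersections with a smaller interval. So the bounds in Theorems~\ref{thm:general}, \ref{thm:weight} and~\ref{thm:single} all satisfy the hypothesis on $f$. It therefore suffices to prove the assertions about multiplicities for $\WH_S$.

\section{Rank-selected homology of symmetric families of matroids}\label{sec:matroids}

\subsection{Definitions and examples}

Let $\NN=\{1,2,\dots\}$ and $W_\infty=\bigcup_nW_n$. A $W_\infty$-set $Y$ is \emph{of finite type} if it has finitely many orbits and each $y\in Y$ is fixed by $W_{\NN\setminus A}$ for some finite $A$. Since $W_{\NN\setminus A}$ and $W_{\NN\setminus B}$ generate $W_{\NN\setminus(A\cap B)}$, there is a least such $A$, called $\supp y$.

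The element $wy$ depends only on the restriction of $w$ to $G\times\supp y$. Hence the sets $Y_n=\{y:\supp y\subseteq[n]\}$ are finite. Grouping elements by support shows that $\{\CC Y_n\}$ is quasi-freely generated.

\begin{defn}\label{def:family}
A \emph{symmetric family of matroids} is a $W_\infty$-invariant finitary simple matroid on a $W_\infty$-set $E$ of finite type. We write $P_n$ for the lattice of flats of its restriction to $E_n$. Let $d$ be the largest size of the support of an element, assumed positive, and let $q$ be the number of orbits of elements whose support has size $d$. The family is \emph{closed} if every $E_n$ is a flat.
\end{defn}

\begin{ex}
The following families are closed.
\begin{enumerate}
\item The Boolean lattices, with $(d,q)=(1,1)$, and the partition lattices, with $(d,q)=(2,1)$.
\item The Dowling lattices $Q_n(G)$ \cite{Dowling} under $G\wr\fS_n$, and the arrangements of types B and D under the hyperoctahedral group, all with $(d,q)=(2,1)$. Under $\fS_n$ alone, types B and D have $(d,q)=(2,2)$.
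\item Any arrangement obtained from finitely many nonzero linear forms by permuting the variables $x_1,x_2,\dots$. The support of a hyperplane is the set of variables in its equation. For instance, $x_i+x_j=2x_k$ has $(d,q)=(3,1)$, and so has sharp bound $6\max S-|S|+1$.
\end{enumerate}
\end{ex}

The support of a filling is the union of the supports of its atoms. In a closed family, the elements supported in any finite set of letters form a flat, by symmetry. So all bases of a flat have the same support. By Proposition~\ref{prop:span},
\begin{equation}\label{eq:essential}
\WH_S(P_n)=\bigoplus_{m\le ds}M_n(X_m),\qquad X_m=\operatorname{span}\{v_F:\supp F=[m]\}.
\end{equation}

Put $\kappa=\sum_C\min\{q,|C|\}$, so that $N(S)=(2d-1)s+\kappa$.

\subsection{Stability for $n\ge N(S)$}

Let $R_n$ be the span of the formal sums $\sum_{\pi\in\Col}\sgn(\pi)F\pi$, where $F$ is a filling from $E_n$. The sequence $\{R_n\}$ is quasi-freely generated, and $\gamma$ maps $R_n$ onto $\WH_S(P_n)$.

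\begin{lem}\label{lem:count}
Every constituent $\cS^\lambda$ of the essential part of $\{R_n\}$ has $|\lambda|+\lambda_1\le N(S)$. In a closed family, the same is true of every constituent of $X_m$.
\end{lem}

\begin{proof}
Let $m=|\lambda|$, and choose $K\subseteq[m]$ of size $\lambda_1$. By Lemma~\ref{lem:pieri}(3), there is a filling $F$ with support $[m]$ whose formal sum is nonzero in the $W_K$-coinvariants. Call an atom of $F$ \emph{free} if its support has size $d$, lies in $K$, and is disjoint from the supports of the other atoms of $F$.

Suppose that two free atoms $a$ and $b=ga$ in the same $W_\infty$-orbit lie in one column. Define $w\in W_K$ to agree with $g$ on $G\times\supp a$, with $g^{-1}$ on $G\times\supp b$, and with the identity elsewhere. Then $w$ exchanges $a$ and $b$ and fixes the other atoms. So it negates the formal sum, a contradiction. Hence each column has at most $q$ free atoms, and $F$ has at most $\kappa$.

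Give weight $2$ to each letter of $K$ and weight $1$ to each other letter of $[m]$. Divide the weight of each letter equally among the atoms of $F$ whose supports contain it. A free atom receives $2d$. Any other atom receives at most $2d-1$, because it has fewer than $d$ letters, or a letter outside $K$, or a shared letter. Therefore
\[
|\lambda|+\lambda_1=m+|K|\le(2d-1)s+\kappa .
\]
The last assertion holds because $X_m$ is a quotient of the degree $m$ essential part of $\{R_n\}$.
\end{proof}

\subsection{A closed family cannot stabilize earlier}

\begin{prop}\label{prop:generalsharp}
In a closed family, $X_{ds}$ has a constituent $\cS^\lambda$ with $|\lambda|+\lambda_1\ge N(S)$.
\end{prop}

\begin{proof}
Choose atoms $a_1,\dots,a_s$ whose supports are disjoint $d$-sets with union $[ds]$, in such a way that the first $\min\{q,|C|\}$ atoms in each column $C$ lie in different $W_\infty$-orbits. Remove from $[ds]$ one letter of each of the other $s-\kappa$ atoms, and call the resulting set $K$. The atoms within any one column then lie in different $W_K$-orbits.

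Since the family is closed, a letter in the support of one element of a circuit is also in the support of another. So $F=(a_1,\dots,a_s)$ is independent. Moreover, its span contains no further atom $a$. Otherwise $a$ would lie in a circuit consisting of $a$ and at least two of the $a_j$, and $\supp a$ would have at least $2d$ letters.

Suppose that $w\gamma(F)=\gamma(F\pi)$ with $w\in W_K$ and $\pi\in\Col$. For each $j\in S$, the element $w$ carries $\{a_i:i\in[j]\}$ onto $\{a_i:i\in\pi[j]\}$. Compare the multisets of $W_K$-orbits on the two sides, and cancel the columns before that of $j$. This gives $\pi[j]=[j]$. The same equality holds for $j\notin S$, because such a $j$ ends a column. Hence $\pi=1$.

The orbit of $\gamma(F)$ thus has coefficient $1$ in $\bar v_F$. By Lemma~\ref{lem:pieri}(3), some constituent of $X_{ds}$ has $\lambda_1\ge|K|=(d-1)s+\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
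By Lemmas~\ref{lem:count} and~\ref{lem:pieri}(2), the multiplicities in $R_n$ are constant for $n\ge N(S)$. Let $Y$ be the set of chains of flats of $E$ with rank set $S$. It is of finite type, and taking closures in $E$ embeds $\WH_S(P_n)$ in $\CC Y_n$, compatibly in $n$. Lemma~\ref{lem:monotone} now applies both to $\WH_S(P_n)$ and to the kernel of $R_n\to\WH_S(P_n)$. Two nondecreasing sequences with constant sum are constant, so the multiplicities in $\WH_S(P_n)$ are constant for $n\ge N(S)$.

In the closed case, sharpness follows from \eqref{eq:essential}, Proposition~\ref{prop:generalsharp} and Lemma~\ref{lem:pieri}(2). Lemma~\ref{lem:transfer} gives the same conclusions for $\beta_S$.

The maps from level $n$ to level $n+1$ are injective, since they are injective on chains. For generation, let $n\ge N(S)$, and note that $N(S)\ge d(s+1)$ and hence $\rank P_n>s$. Each $v_F$ involves $s$ atoms. Proposition~\ref{prop:span}, applied to the rank set $S\cup\{\rank P_{n+1}\}$, shows that $\beta_S(P_{n+1})$ is spanned by cycles built from $s+1$ atoms. All these cycles involve at most $d(s+1)\le n$ letters, so they are translates of cycles from $P_n$.
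\end{proof}

\begin{rk}
Sharpness can fail for a family that is not closed. Take the direct sum of the free matroid on $\NN$ and the uniform matroid of rank $2$ on the $2$-subsets of $\NN$. For $S=\{s\}$ with $s\ge2$ we have $N(S)=4s$. But each flat of rank $s$ involves at most $s+1$ letters, and stability occurs by $2s+2$.
\end{rk}

\section{Stability results for the partition lattice}\label{sec:partition}

In this section and the next, $G=1$ and $P_n=\Pi_n$. Atoms are edges, and $X_m$ is spanned by the $v_F$ for which $F$ is an ordered forest on $[m]$ with $s$ edges and no isolated vertex. Lemma~\ref{lem:count} says that the constituents of $X_m$ satisfy
\begin{equation}\label{eq:first}
|\lambda|+\lambda_1\le 4s-r .
\end{equation}

\subsection{An inequality from the longest column}

\begin{lem}\label{lem:tree}
Let $B\subseteq K$ with $|B|\ge3$. Suppose that the edges of $F$ in a column $C$ include a spanning tree $T$ of $B$, and that no other edge in $C$ or in an earlier column meets $B$. Then $\bar v_F=0$.
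\end{lem}

\begin{proof}
Group the terms of $v_F$ according to the positions of the edges outside $T$, and fix one group. The edges of $T$ then occupy a fixed set $J\subseteq C$ of positions. Given a maximal chain of $\Pi_B$, perform its merges at the positions in $J$, add the other edges at their own positions, and record the partitions of ranks in $S$. This map on chains is $\fS_B$-equivariant, because every edge outside $T$ that meets $B$ is added after $B$ has become one block.

Up to sign, our group of terms is the image of the alternating sum of the maximal chains of $\Pi_B$ given by all orderings of $T$. That sum is a top homology cycle of $\Pi_B$. By \eqref{eq:hanlon} it vanishes in the $\fS_B$-coinvariants.
\end{proof}

\begin{prop}\label{prop:column}
Every constituent $\cS^\lambda$ of $X_m$ has $\lambda_1\le2s-\rho$.
\end{prop}

\begin{proof}
Choose $K$ of size $\lambda_1$ and $F$ with $\bar v_F\ne0$. A tree has one more vertex than it has edges. So $|K|\le s+h$, where $h$ is the number of components of $F$ whose vertices all lie in $K$.

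Let $C$ be a column of size $\rho+1$. If one of these $h$ components has all its edges in $C$, it is a single edge, by Lemma~\ref{lem:tree}. There is at most one such component, since two would be exchanged by an element of $\fS_K$ negating $v_F$. Each of the others uses at least one of the $s-\rho-1$ edges outside $C$. Hence $h\le s-\rho$.
\end{proof}

If $\lambda\succ\nu$, then $|\lambda|-\lambda_1\ge|\nu|-\nu_1$. Combining this with \eqref{eq:first}, Proposition~\ref{prop:column} and Lemma~\ref{lem:pieri}(1) gives the following.

\begin{cor}\label{cor:upper}
With $t=|\nu|-\nu_1$, the multiplicity of $\cS^{\nu[n]}$ in $\WH_S(\Pi_n)$ is constant for $n\ge\min\{|\nu|+2s-\delta_t,\ 4s-r\}$.
\end{cor}

\subsection{Ribbon cycles that survive symmetrization}

\begin{defn}
A \emph{pattern} is a partition of $[s]$ into nonempty \emph{strings}, some of which are \emph{marked}, satisfying the conditions below. An unmarked string with one element is called \emph{loose}.
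\begin{enumerate}
\item[(P1)] No column contains two loose strings.
\item[(P2)] No row meets two strings that are not loose.
\item[(P3)] The least element of an unmarked string is the only element of that string in its column.
\item[(P4)] At most one unmarked string has odd size at least $3$, and the marked strings of size at least $2$ have different sizes.
\end{enumerate}
\end{defn}

A pattern gives a filling $F$ as follows. For each string $j_1<\dots<j_e$, take a path $x_0,\dots,x_e$ on new letters, and put its edge $x_{i-1}x_i$ in position $j_i$. If the string is marked, mark the letter $x_0$.

Let $p$ be the number of marked letters and $K$ the set of unmarked letters. Then $|K|$ is $s$ plus the number of unmarked strings, and $F$ has $m=|K|+p$ letters. Let $\fS_p$ permute the marked letters. Let $H\subseteq\fS_p$ be the Young subgroup generated by the transpositions of marked letters whose strings are singletons in a common column.

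\begin{prop}\label{prop:pattern}
The $\fS_K$-coinvariants of $X_m$ contain the $\fS_p$-module $\Ind_H^{\fS_p}\sgn$. In particular, they are nonzero.
\end{prop}

\begin{proof}
Suppose that $w\gamma(F)=\gamma(F\pi)$, where $w\in\fS_K\times\fS_p$ and $\pi\in\Col$. Let $\tau$ be the component of $w$ in $\fS_p$. We claim that
\begin{equation}\label{eq:claim}
\tau\in H\quad\text{and}\quad\sgn\pi=\sgn\tau .
\end{equation}
Comparing the top elements of the two chains, we see that $w$ permutes the vertex sets of the paths, preserving sizes and markings. Let $\omega\in\fS_s$ permute the strings in the same way and be increasing on each string.

Fix $j\in S$. Within each path, the rank $j$ element of $w\gamma(F)$ has at most one nonsingleton block, and this block contains the marked letter if there is one. So $\pi[j]$ meets each string in a set of consecutive edges of its path. For a marked string this set is an initial segment. The same holds for an unmarked string by (P3), since if $\pi[j]$ meets a column then it contains all earlier columns. Comparing block sizes now gives
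\begin{equation}\label{eq:prefix}
\pi[j]=\omega[j]\qquad(j\in S).
\end{equation}

Let $Z$ be the union of the loose strings. Since $\omega Z=Z$, equation \eqref{eq:prefix} gives $|\pi[j]\cap Z|=|[j]\cap Z|$ for $j\in S$. For $j\notin S$ this holds because $\pi[j]=[j]$. Hence $\pi Z=Z$, and (P1) forces $\pi$ to fix $Z$ pointwise.

For each row $R$, equation \eqref{eq:prefix} now gives $\pi(R\setminus Z)=\omega(R\setminus Z)$. The map $\pi$ is increasing on $R$, whose elements lie in different columns. The map $\omega$ is increasing on $R\setminus Z$, by (P2). Therefore $\pi=\omega$ outside $Z$.

It follows that $\omega$ moves marked singletons only within their columns. By (P4) it fixes the other marked strings, and also the unmarked string of odd size at least $3$ if there is one. Exchanging two strings of even size is an even permutation. This proves \eqref{eq:claim}.

By \eqref{eq:claim}, the orbit of $\gamma(F)$ has positive coefficient in $\bar v_F$, while for $\tau\notin H$ the orbit of $\tau\gamma(F)$ has coefficient $0$. So the vectors $\tau\bar v_F$, taken over representatives of $\fS_p/H$, are linearly independent. Finally, each generating transposition of $H$, combined with a transposition in $\fS_K$, exchanges two isolated edges in one column. Thus $H$ acts on $\bar v_F$ by the sign character.
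\end{proof}

Most of our patterns are built in the same way. Let $\delta$ be an integer with $\delta_0\le\delta\le r$, so that $r-\delta\le\min\{r-\rho,\lfloor r/2\rfloor\}$. This minimum is the size of a maximum matching in the complete multipartite graph whose parts are the runs. So we can choose $r-\delta$ disjoint pairs in $S^-$, each meeting two runs.

Make these pairs unmarked strings, and make every position outside $S^-$ loose. Divide the remaining elements of $S^-$ into $p$ marked strings, in any way allowed by (P4). Conditions (P1)--(P3) hold, because each row contains at most one element of $S^-$. We call the result a \emph{standard pattern of defect} $\delta$. If $e$ is the total size of its marked strings, then
\begin{equation}\label{eq:standard}
e=2\delta-r,\qquad |K|=2s-\delta,\qquad m=2s-\delta+p .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:weight} for $\Pi_n$}\label{sec:proofweight}

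The upper bound is in Corollary~\ref{cor:upper}. For sharpness, put $\delta=\max\{\delta_0,\,k+r-2s\}$. Then $\delta_0\le\delta\le r$, and the asserted bound equals $k+2s-\delta$.

Take a standard pattern of defect $\delta$ with $p=\min\{e,k\}$ marked strings, at most one of which is not a singleton. This is possible because $k\ge1$. By Proposition~\ref{prop:pattern} and Lemma~\ref{lem:pieri}(3), $X_m$ has a constituent $\cS^\lambda$ with $\lambda_1\ge2s-\delta$. Hence $m-\lambda_1\le p\le k$.

We also have $k\le m$. This is clear if $p=k$, and if $p=e$ then $m=2s+\delta-r\ge k$. So we may remove a horizontal strip of size $m-k\le\lambda_1$ from $\lambda$, leaving some $\nu$ of size $k$. By Lemma~\ref{lem:pieri}(1), the multiplicity of $\cS^{\nu[n]}$ does not stabilize before $k+2s-\delta$. \qed

\section{More precise results for individual irreducibles}\label{sec:single}

Corollary~\ref{cor:upper} proves the bound in Theorem~\ref{thm:single}. It remains to prove the statements about sharpness.

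\subsection{Nontrivial irreducibles}

\begin{proof}[Proof of Theorem~\ref{thm:single}(1)]
Each of the three hypotheses gives $t\le r$, so $\delta=\delta_t$ satisfies $\delta_0\le\delta\le r$. We use a standard pattern of defect $\delta$. Its marked strings have total size $e=2\delta-r\ge t$, and if $e>t+1$ then $\delta=\rho$. We will arrange that $p\in\{t,t+1\}$ and that either $p=e$ or $\delta=\rho$. Then \eqref{eq:first} or Proposition~\ref{prop:column}, respectively, shows that all constituents of $X_m$ have $\lambda_1\le|K|$.

Let $\theta=(\nu_2,\nu_3,\dots)$ if $p=t$. If $p=t+1$, let $\theta$ be this partition with a part $1$ appended. We will also arrange that $\cS^\theta$ occurs in $\Ind_H^{\fS_p}\sgn$. By Proposition~\ref{prop:pattern} and Pieri's rule, $X_m$ then has a constituent $\cS^\lambda$ with $\lambda/\theta$ a horizontal strip of size $|K|$. Since $\lambda_1\le|K|$, we must have $\lambda=(2s-\delta,\theta)$. As $1\le\nu_1\le 2s-\delta$, this partition satisfies $\lambda\succ\nu$, and Lemma~\ref{lem:pieri}(1) gives sharpness. It remains to choose the marked strings.

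(a) Take $p=\min\{e,t+1\}$, with at most one marked string not a singleton. Here $\theta=(1^p)$, and the sign representation occurs in $\Ind_H^{\fS_p}\sgn$ for every $H$.

(b) Here $e\in\{t,t+1\}$. Take $p=e$ marked singletons in different runs, so that $H=1$. The number $r-e$ is even, so $2\rho\le r-t$ implies $2\rho\le r-e$. The remaining elements of $S^-$ can therefore be divided into pairs meeting two runs each.

(c) By (a) we may assume $t\ge1$. Now $\delta=\rho$ and $e\ge\binom{t+1}2$. Take $p=t$ marked strings of different sizes, so that again $H=1$.
\end{proof}

\subsection{The trivial representation}

\begin{proof}[Proof of Theorem~\ref{thm:single}(2)]
By Lemma~\ref{lem:pieri}(1), the bound is sharp exactly when $X_{2s-\delta_0}$ contains the trivial representation. Note that $\lfloor|S|/2\rfloor=\lceil r/2\rceil$.

Suppose first that $S$ does not contain $[\lceil r/2\rceil+1]$. By Proposition~\ref{prop:pattern}, it suffices to find a pattern with $s-\delta_0$ strings, none of them marked.

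\emph{Case 1: $r$ is even and $2\rho\le r$.} The standard pattern of defect $r/2$ has no marked string.

\emph{Case 2: $r$ is odd and each column contains at most $(r+1)/2$ elements of $S$.} Then $\delta_0=(r+1)/2$. Divide $S$ into pairs meeting two columns each, and make all other positions loose.

\emph{Case 3: neither of the above holds.} Then $2\rho>r$ and $\delta_0=\rho$. The longest run $L$ does not begin at $1$, since otherwise its column would contain at least $\lceil r/2\rceil+1$ elements of $S$, starting from $1$. Pair each element of the other runs with an element of $L$ other than $\min L$, and make the positions outside $S^-$ loose. This gives $s-\rho$ strings, with some elements of $L$, including $\min L$, left over.

If some run precedes $L$, add the leftover elements to a pair that begins in such a run. Otherwise add them to the string $\{1\}$. In the latter case $\{1\}$ is a column, and the only positions of the first row that are not loose are $1$ and $\min L$. In both cases (P1)--(P4) hold.

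Conversely, suppose that $S\ne\{1\}$ contains $[\lceil r/2\rceil+1]$. Assume that $\bar v_F\ne0$, where $F$ has support $K=[2s-\delta_0]$. If $S=[s]$ there is only one column, and the proof of Proposition~\ref{prop:column} shows that $F$ is a single edge. This contradicts $s\ge2$.

Otherwise the first column is $C=[\rho+1]$, with $\rho>|S|/2$ and $\delta_0=\rho$. Equality holds in the proof of Proposition~\ref{prop:column}. So one component of $F$ is a single edge in $C$, and every other component has exactly one edge outside $C$. By Lemma~\ref{lem:tree}, the $\rho+1$ edges in $C$ are pairwise disjoint.

Group the terms of $v_F$ according to the positions of the edges outside $C$, and fix one group. If some component has two edges in $C$, it is a path with three edges, and we let $w$ be its reflection. If not, there are $\rho$ components that are paths with one edge in $C$ and one edge outside $C$. The positions outside $C$ meet only $|S|-\rho<\rho$ rows. So two of these paths have their second edges in the same row, and we let $w$ exchange these two paths, respecting the order of their edges.

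In either case $w$ transposes two edges in $C$ and fixes the other edges in $C$. In each chain of our group, it also fixes every element of rank greater than $\rho$. So $w$ negates the sum of the group. Hence $\bar v_F=0$, a contradiction.
\end{proof}

The following computation shows what can happen when the bound is not sharp. The threshold $\binom{\rho+2}{2}$ in it is due to Sundaram \cite{Sundaram}; see also \cite[Section 3]{HH}.

\begin{ex}\label{ex:quadratic}
Let $S=[\rho]\cup\{s\}$, with $\rho\ge1$ and $s\ge\binom{\rho+2}2$. Suppose that $u$ has rank $s$ and that its nonsingleton blocks have $o$ different sizes. We count the invariants of its stabilizer in $\WH_{[j]}([\hat0,u])$.

By \eqref{eq:hanlon}, only matchings $x\le u$ contribute. If two edges of $x$ lie in blocks of $u$ of equal size, then some element of the common stabilizer transposes two edges and fixes the rest, so $x$ contributes nothing. Each remaining orbit contributes $1$, for a total of $\binom oj$. By \eqref{eq:alt}, the invariants in $\beta_{[\rho]}([\hat0,u])$ have dimension $\binom{o-1}{\rho}$.

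So $u$ contributes a trivial representation to $\WH_S(\Pi_n)$ exactly when $o>\rho$. The support of such a $u$ is largest when it has one block of each size $3,\dots,\rho+2$ and its other nonsingleton blocks have size $2$. The multiplicity of the trivial representation therefore stabilizes sharply at $2s-\binom{\rho+1}2$.
\end{ex}

\section{Dowling lattices}\label{sec:dowling}

The atoms of $Q_n(G)$ may be written $x_i=0$ and $x_i=gx_j$, where $i\neq j$ and $g\in G$. A flat consists of a possibly empty zero block $B_0\subseteq[n]$ and a partition of the other letters into blocks, each carrying a $G$-labeling up to a common factor \cite{Dowling}. A basis of the flat has $|B_0|$ atoms supported in $B_0$, together with a spanning tree on each other block. We write $X_m^Q$ and $X_m^\Pi$ for the essential parts \eqref{eq:essential} of the two families.

\begin{proof}[Proof of Theorem~\ref{thm:weight} for $Q_n(G)$]
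Lemma~\ref{lem:count} gives \eqref{eq:first} for $X_m^Q$. Proposition~\ref{prop:column} holds as well. Indeed, the zero block has as many atoms as letters, so $|K|\le s+h$, where $h$ counts the other blocks contained in $K$. Acting by $G^K\subseteq W_K$, we may assume that the atoms of $F$ in these blocks have the form $x_i=x_j$. The proofs of Lemma~\ref{lem:tree} and Proposition~\ref{prop:column} then apply to these blocks without change. Since $\lambda_1\le|\lambda|$, we obtain $\lambda_1\le 2s-\delta_0$. The upper bound now follows from Lemma~\ref{lem:pieri}(1), for every $k\ge0$.

For sharpness, forget the $G$-labels and adjoin a letter $0$ to the zero block. This gives a rank-preserving map from $Q_m(G)$ to the lattice of partitions of $\{0\}\cup[m]$, equivariant with respect to $W_m\to\fS_m$. A forest on $\{0\}\cup[m]$ lifts to the filling with atoms $x_i=x_j$ and $x_i=0$, and the ribbon cycle of the lift maps to that of the forest.

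The image of $X_m^Q$ therefore contains $X_m^\Pi$, which comes from forests in which $0$ is isolated. It also contains the restriction of $X_{m+1}^\Pi$ to $\fS_m$. By semisimplicity, every constituent of these two modules occurs in $X_m^Q$, with $G^m$ acting trivially.

For $k\ge1$, sharpness now follows from Section~\ref{sec:proofweight}. For $k=0$, put $m=2s-\delta_0$ and take a standard pattern of defect $\delta_0$ with at most one marked string. By Proposition~\ref{prop:pattern}, either $X_m^\Pi$ or $X_{m+1}^\Pi$ has a nonzero $\fS_m$-invariant. Hence $X_m^Q$ contains the trivial representation, and Lemma~\ref{lem:pieri}(1) completes the proof.
\end{proof}

Since $Q_{n-1}(1)=\Pi_n$, we obtain the exact stable range for the second multiplicity studied in \cite{Sundaram,HH}.

\begin{cor}
For every $S$, the multiplicity of the trivial representation of $\fS_{n-1}\times\fS_1$ in $\beta_S(\Pi_n)$ stabilizes sharply at $n=2\max S-\delta_0(S)+1$.
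\end{cor}

\end{document}
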